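\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\newcommand\Pcal{\mathcal P}
\newcommand\Ccal{\mathcal C}
\newcommand\Gcal{\mathcal G}
\newcommand\Hcal{\mathcal H}
\newcommand\Nbb{\mathbb N}
\newcommand\Rbb{\mathbb R}
\newcommand\NX{{N^1\!X}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\renewcommand{\theenumi}{\alph{enumi}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Minimal weak upper gradients and plans]{Minimal weak upper gradients based on quasi-Banach function lattices are attained along plans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E36; Secondary 28A05, 30L99, 46E30.}
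\keywords{Newtonian space, minimal weak upper gradient, modulus, plan, quasi-Banach function lattice, metric measure space}

\begin{document}
\begin{abstract}
For every quasi-Banach function lattice $X$ over every metric measure space, the minimal $X$-weak upper gradient is identified as the largest slope along the curves of a plan. The proof rests on a duality between the $\infty$-modulus and plans, valid for all analytic curve families. In complete spaces, it follows that minimal $X$-weak upper gradients are minimal $p$-weak upper gradients for an equivalent measure. If moreover $X$ is a rearrangement-invariant Banach function space, the plan can be given a barycenter in the associate space, and for Orlicz spaces, including $L^\infty$, one plan serves all functions. Counterexamples show that neither refinement holds in general. One of them yields a compact space on which Lipschitz functions are not dense in $N^{1,p}$.
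\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
First-order Sobolev spaces on a metric measure space are built from estimates along curves. Heinonen and Koskela \cite{HK} introduced upper gradients for this purpose, Koskela and MacManus \cite{KM} relaxed them to weak upper gradients, and Shanmugalingam \cite{Sha} used them to define Newtonian spaces. When functions are measured in a quasi-Banach function lattice $X$, the Newtonian quasi-seminorm is
\[
  \|u\|_\NX=\|u\|_X+\|g_u\|_X\,,
\]
where $g_u$ is the minimal $X$-weak upper gradient of $u$.

The existence of $g_u$ is due to Shanmugalingam \cite{Sha2} for $L^p$ with $1<p<\infty$, to Haj\l{}asz \cite{Haj} for $L^1$, and to Mal\'y \cite[Theorem~4.6]{Mal} for every $X$. Mal\'y's theorem does not identify $g_u$. His representation formulae require Lebesgue's differentiation theorem, and they still contain an infimum over all upper gradients. One would like $g_u(x)$ to be the largest slope of $u$ along the curves through $x$, as it is for smooth functions in $\Rbb^n$.

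For $L^p$ over a complete space, this has been made precise by means of plans, i.e., measures on curves whose barycenter is absolutely continuous. Building on the test plans of Ambrosio, Gigli and Savar\'e \cite{AGS}, Ambrosio, Di Marino and Savar\'e \cite{ADS} proved that the $p$-modulus of an analytic curve family is dual to plans if $1<p<\infty$. Their capacitability argument breaks down for $p=1$, see \cite{HKMM}. Nevertheless, Eriksson-Bique and Soultanis \cite[Theorem~1.1]{ES} showed for $1\le p<\infty$ that every $u\in N^{1,p}$ admits a plan $\pi$ with
\begin{equation}
\label{eq:intro}
  g_u(x)=\|(u\circ\gamma)'(t)\|_{L^\infty(\pi_x)}\quad\text{a.e.},
\end{equation}
where $\pi_x$ is the plan conditioned on $\gamma(t)=x$; see also \cite{AILP}. Pasqualetto \cite{Pas} found one plan that serves all functions when $1<p<\infty$ and the Sobolev space is separable; see also Gigli and Nobili \cite{GN}. For $p=\infty$, Bate, Eriksson-Bique and Soultanis \cite{BES} obtained an analogue of \eqref{eq:intro} for Lipschitz functions and a different gradient, defined through curve fragments. They point out that the duality between the $\infty$-modulus and plans is not known, either for curves or for fragments.

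We prove this duality (Theorem~\ref{thm:duality}) and deduce our main result, Theorem~\ref{thm:main}: \emph{formula \eqref{eq:intro} holds for every quasi-Banach function lattice over every metric measure space}, with a plan on the curves of the completion. The same plan serves all functions whose upper gradients are dominated by multiples of a given $h\in X$. For $X=L^\infty$, it therefore serves the whole Newtonian space. As a consequence, in complete spaces the minimal $X$-weak upper gradients of these functions are the ordinary minimal $p$-weak upper gradients for an equivalent measure (Corollary~\ref{cor:measure}).

The strongest statement one could ask for is that, for every Banach function lattice $X$ over a complete space, one plan with barycenter in the associate space $X'$ serves all functions. Theorem~\ref{thm:associate} gives the condition on the barycenter for all rearrangement-invariant spaces. It gives the full statement for those among them that are separable, have an associate space with absolutely continuous norm, or are Orlicz spaces, and for all of them in finite Hausdorff dimension. The general statement is false in two different ways. The condition on the barycenter fails for a variable exponent space on a compact planar set. For a certain rearrangement-invariant space on an infinite-dimensional torus, no single plan with barycenter in $X'$ suffices. The second example also shows that Lipschitz functions, which are dense in energy in $N^{1,p}$ over a complete space \cite{AGS,EB}, need not be dense in norm. We know of no earlier example of this.

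Section~\ref{sec:prelim} fixes the notation and defines the slope along a plan. The duality is proved in Section~\ref{sec:duality} and the main theorem in Section~\ref{sec:main}. Section~\ref{sec:associate} treats barycenters in the associate space and ends with the counterexamples.

\section{Preliminaries}
\label{sec:prelim}
Our standing assumptions are those of \cite{Mal}. The metric space $\Pcal=(\Pcal,d,\mu)$ carries a Borel regular measure that is finite and positive on balls, so it is separable. We write $L^0$ for the classes of real-valued measurable functions, with convergence in measure with respect to a finite measure equivalent to $\mu$. This space is separable and metrizable.

A \emph{quasi-Banach function lattice} is a space $X=\{f:\|f\|_X<\infty\}$ of measurable functions, given by a quasi-norm with two properties. First, $|f|\le|g|$ a.e.\ implies $\|f\|_X\le\|g\|_X$. Second, $\|\sum_n f_n\|_X\le\sum_n c^n\|f_n\|_X$ for $f_n\ge0$, where $c$ is the constant in the quasi-triangle inequality. If $c=1$, then $X$ is a \emph{Banach function lattice}. The non-negative functions in $X$ form the cone $X_+$.

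A \emph{curve} $\gamma$ is non-constant, rectifiable, and parametrized by arc length on $[0,l_\gamma]$. A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if
\begin{equation}
\label{eq:ug}
  |u(\gamma(0))-u(\gamma(l_\gamma))|\le\int_\gamma g\,ds
\end{equation}
for all curves in $\Pcal$. The modulus $\Mod_X(\Gamma)$ is the infimum of $\|\rho\|_X$ over Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all $\gamma\in\Gamma$. A measurable $g\ge0$ is an \emph{$X$-weak upper gradient} of $u$ if \eqref{eq:ug} holds for $\Mod_X$-a.e.\ curve. The measurable functions with an upper gradient in $X$ form the space $DX$, and $\NX=X\cap DX$. A function in $DX$ is finite on every curve along which its upper gradient is integrable. We may therefore redefine it as $0$ where it is infinite, and consider only real-valued functions.

We use the following results from \cite[Section~3 and Theorem~4.6]{Mal}.

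\begin{pro}
\label{pro:known}
\begin{enumerate}
\item $\Mod_X(\Gamma)=0$ if and only if some Borel $\rho\in X_+$ has $\int_\gamma\rho\,ds=\infty$ for all $\gamma\in\Gamma$. Such families are closed under countable unions.
\item An $X$-weak upper gradient remains one when changed on a null set, and it satisfies \eqref{eq:ug} on all subcurves of $\Mod_X$-a.e.\ curve.
\item Every $u\in DX$ has an $X$-weak upper gradient $g_u\in X$ such that $g_u\le g$ a.e.\ for all $X$-weak upper gradients $g\in X$ of $u$.
\end{enumerate}
\end{pro}

\begin{df}
For $h\in X_+$, let $D_h$ be the linear space of measurable functions that have an upper gradient $g$ with $g\le Ch$ a.e.\ for some constant $C$.
\end{df}

Every countable subset of $DX$ lies in some $D_h$. If $1\in X$, then $D_1$ contains all Lipschitz functions, and $D_1=DX$ for $X=L^\infty$.

Let $\widehat\Pcal$ be the completion of $\Pcal$, with the Borel measure $E\mapsto\mu(E\cap\Pcal)$, again denoted by $\mu$. Each measurable function on $\Pcal$ agrees a.e.\ with a Borel function on $\widehat\Pcal$, unique up to null sets, and we tacitly use such versions. Let $\Ccal$ be the set of curves in $\widehat\Pcal$. Rescaling their domains identifies $\Ccal$ with a Borel subset of the Polish space $C([0,1],\widehat\Pcal)$. We put $\nu_\gamma(E)=\int_\gamma\chi_E\,ds$, which is a Borel function of $\gamma$ for Borel $E$. If $\mu(N)=0$, then $\nu_\gamma(N)=0$ for $\Mod_X$-a.e.\ curve in $\Pcal$, since $\infty\chi_N\in X$.

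\begin{df}
A \emph{plan} is a finite Borel measure $\pi$ on $\Ccal$, possibly zero, such that $\int\nu_\gamma\,d\pi=b_\pi\mu$ for some $b_\pi\in L^1(\mu)$. The function $b_\pi$ is its \emph{barycenter}.
\end{df}

\begin{rem}
\label{rem:reweight}
Let $\pi$ be a finite measure with $\int\nu_\gamma\,d\pi\ll\mu$, and let $\int_\gamma\rho\,ds<\infty$ for $\pi$-a.e.\ $\gamma$, where $\rho\ge0$. Dividing $\pi$ by $1+\int_\gamma(1+\rho)\,ds$ gives a plan with the same null sets whose barycenter $b$ satisfies $\int\rho b\,d\mu<\infty$.
\end{rem}

\begin{df}
A Borel function $g\ge0$ \emph{controls} a Borel function $u$ on $\gamma\in\Ccal$ if $\int_\gamma g\,ds<\infty$ and
\begin{equation}
\label{eq:control}
  |u(\gamma(s))-u(\gamma(t))|\le\int_s^t g(\gamma(r))\,dr\quad\text{for a.e.\ $(s,t)$ with $0<s<t<l_\gamma$.}
\end{equation}
\end{df}

By Fubini's theorem, these curves form a Borel set. If $\int_\gamma g\,ds<\infty$, then \eqref{eq:control} says that $u\circ\gamma$ agrees a.e.\ with an absolutely continuous function $u_\gamma$ such that $|u_\gamma'|\le g\circ\gamma$ a.e.

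Given a plan $\pi$, let $\bar\pi$ be the measure $dt\,d\pi(\gamma)$ on the pairs $(\gamma,t)$ with $0<t<l_\gamma$. Its image under $(\gamma,t)\mapsto\gamma(t)$ is $b_\pi\mu$. It therefore disintegrates as $\bar\pi=\int\pi_x\,b_\pi(x)\,d\mu(x)$, where $\pi_x$ is a probability measure on the pairs with $\gamma(t)=x$.

\begin{df}
Suppose that $u\circ\gamma$ agrees a.e.\ with an absolutely continuous function $u_\gamma$ for $\pi$-a.e.\ $\gamma$. The \emph{slope of $u$ along $\pi$} is
\[
  |D_\pi u|(x)=\|u_\gamma'(t)\|_{L^\infty(\pi_x)}\quad\text{if }b_\pi(x)>0,
\]
and $|D_\pi u|(x)=0$ otherwise. We say that $\pi$ \emph{represents} $u\in DX$ if $|D_\pi u|$ is defined and equals $g_u$ a.e.
\end{df}

The derivative is measurable in $(\gamma,t)$, as it is a.e.\ the limit of $n^2\bigl(\int_t^{t+1/n}-\int_{t-1/n}^t\bigr)u\circ\gamma$. If $\int_\gamma g\,ds<\infty$ for $\pi$-a.e.\ $\gamma$, the disintegration shows that
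\begin{equation}
\label{eq:slope}
  g\text{ controls $u$ on $\pi$-a.e.\ curve}\iff |D_\pi u|\text{ is defined and }|D_\pi u|\le g\text{ a.e.}
\end{equation}

\section{Duality between the modulus and plans}
\label{sec:duality}
We prove the duality for general families of measures, so that it covers curve fragments as well as curves. The passage from bounded a.e.\ convergence to weak$^*$ closedness in the proof is classical; it is used in the same way for risk measures by Delbaen \cite{Del}. The additional ingredient is a second variable, indexed by a tree, which turns the separating functional into a countably additive measure on the family.

\begin{thm}
\label{thm:duality}
Let $\mu$ be a $\sigma$-finite Borel measure on a Polish space $S$. Let $Z$ be a standard Borel space, and let $\nu_z$, $z\in Z$, be finite Borel measures on $S$ such that $z\mapsto\nu_z(E)$ is Borel for every Borel set $E$. For each analytic set $A\subset Z$, exactly one of the following holds.
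\begin{enumerate}
\item There is a Borel set $N$ with $\mu(N)=0$ and $\nu_z(N)>0$ for all $z\in A$.
\item There is a probability measure $\pi$ concentrated on $A$ with $\int\nu_z\,d\pi\ll\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
The two statements exclude each other. Suppose that (a) fails. Both depend only on null sets, so we may assume that $\mu$ is finite and $\nu_z(S)\le1$. Let $\mathcal A$ be a countable algebra generating the Borel sets of $S$. By \cite[Theorem~13.11]{Kec}, the Borel structure of $Z$ comes from a Polish topology in which $z\mapsto\nu_z(E)$ is continuous for all $E\in\mathcal A$. The non-empty analytic set $A$ is a continuous image of $\Nbb^\Nbb$. Pulling the family back, we may assume that $A=Z=\Nbb^\Nbb$, with the same continuity.

Call a subset of $Z$ \emph{negligible} if it lies in $\{z:\nu_z(N)>0\}$ for some Borel null set $N$. Countable unions of negligible sets are negligible, and $Z$ is not.

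Let $T$ be the set of finite sequences of positive integers, including the empty one. Write $[\sigma]$ for the set of $z$ extending $\sigma\in T$, and $z|k$ for the first $k$ terms of $z$. For $f\in L^\infty(\mu)$ and $a\in\ell^\infty(T)$, put
\[
  \Phi(f,a)(z)=\int f\,d\nu_z+\sum_{k=0}^\infty2^{-k}a(z|k).
\]
Here we use a bounded Borel version of $f$; another version changes $\Phi(f,a)$ only on a negligible set. Consider the convex cone
\[
  C=\{(f,a):\Phi(f,a)\ge0\text{ outside a negligible set}\}.
\]

We claim that $C$ is weak$^*$ closed in the dual of the separable space $L^1(\mu)\times\ell^1(T)$. By the Krein--\v Smulian theorem, it suffices to consider a bounded sequence $(f_n,a_n)\in C$ converging weak$^*$ to $(f,a)$. Then $a_n\to a$ pointwise and $f_n\to f$ weakly in $L^2(\mu)$. By Mazur's lemma, we may pass to convex combinations of tails and to a subsequence, and assume that $f_n\to f$ outside a Borel null set $N$, with uniformly bounded versions. If $\nu_z(N)=0$, dominated convergence gives $\Phi(f_n,a_n)(z)\to\Phi(f,a)(z)$. Hence $(f,a)\in C$.

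Since $\Phi(0,-\chi_{\{\emptyset\}})\equiv-1$, this pair is not in $C$. The Hahn--Banach theorem provides $b\in L^1(\mu)$ and $c\in\ell^1(T)$ with $c(\emptyset)=1$ and
\begin{equation}
\label{eq:sep}
  \int fb\,d\mu+\sum_{\sigma\in T}a(\sigma)c(\sigma)\ge0\quad\text{for all }(f,a)\in C.
\end{equation}
All non-negative pairs lie in $C$, so $b\ge0$ and $c\ge0$. Put $m(\sigma)=2^{|\sigma|}c(\sigma)$. Given $\sigma$, let $a$ equal $2^{|\sigma|}$ at $\sigma$, $-2^{|\sigma|+1}$ at each immediate successor $\sigma n$, and $0$ elsewhere. Then $\Phi(0,\pm a)\equiv0$, and \eqref{eq:sep} gives $m(\sigma)=\sum_nm(\sigma n)$. By Kolmogorov's extension theorem, there is a probability measure $\pi$ on $Z$ with $\pi([\sigma])=m(\sigma)$ for all $\sigma$.

Finally, fix $E\in\mathcal A$ and $k\in\Nbb$. Let $a(\sigma)=-2^k\inf_{z\in[\sigma]}\nu_z(E)$ if $|\sigma|=k$, and $a(\sigma)=0$ otherwise. Then $(\chi_E,a)\in C$, whence
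\[
  \int_Eb\,d\mu\ge\sum_{|\sigma|=k}\pi([\sigma])\inf_{z\in[\sigma]}\nu_z(E).
\]
By continuity, the right-hand side tends to $\int\nu_z(E)\,d\pi$ as $k\to\infty$. Thus $\int\nu_z\,d\pi\le b\mu$ on $\mathcal A$, and on all Borel sets by the monotone class theorem. This proves (b).
\end{proof}

It follows that every $X$-modulus can be computed by testing against plans.

\begin{cor}
\label{cor:modulus}
Let $\Pcal$ be complete, let $\Gamma\subset\Ccal$ be analytic, and let $\mathcal B$ be the set of barycenters of the probability plans concentrated on $\Gamma$. Then
\[
  \Mod_X(\Gamma)=\inf\Bigl\{\|\rho\|_X:\rho\ge0\text{ and }\int\rho b\,d\mu\ge1\text{ for all }b\in\mathcal B\Bigr\}.
\]
In particular, $\Mod_{L^\infty}(\Gamma)=\sup_{b\in\mathcal B}1/\|b\|_{L^1}$, where $\sup\emptyset=0$.
\end{cor}

\begin{proof}
A function admissible for $\Gamma$ satisfies the stated condition. Conversely, if a Borel function $\rho$ satisfies it, then $\{\gamma\in\Gamma:\int_\gamma\rho\,ds<1\}$ carries no non-zero plan. By Remark~\ref{rem:reweight} and Theorem~\ref{thm:duality}, all its curves have $\nu_\gamma(N)>0$ for one null set $N$. Hence $\rho+\infty\chi_N$ is admissible for $\Gamma$. When $X=L^\infty$, it suffices to take constant $\rho$ in the infimum.
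\end{proof}

\section{Minimal weak upper gradients}
\label{sec:main}
Three lemmata prepare the main theorem. The first expresses weak upper gradients in terms that are insensitive to null sets.

\begin{lem}
\label{lem:control}
Let $u\in DX$ and $g\in X_+$. Then $g$ is an $X$-weak upper gradient of $u$ if and only if it controls $u$ on $\Mod_X$-a.e.\ curve in $\Pcal$.
\end{lem}

\begin{proof}
Along $\Mod_X$-a.e.\ curve, both $g$ and an upper gradient of $u$ are integrable, and $u$ and $g$ agree a.e.\ with their Borel versions. On such a curve $u\circ\gamma$ is continuous, so \eqref{eq:control} is equivalent to \eqref{eq:ug} for all subcurves. Now apply Proposition~\ref{pro:known}\,(b).
\end{proof}

Next, we find one set of curves that is good for all of $D_h$.

\begin{lem}
\label{lem:good}
Let $h\in X_+$ be Borel. There are a Borel function $\rho\in X_+$ with $\rho\ge h$ and a Borel set $\Gcal\subset\{\gamma\in\Ccal:\int_\gamma\rho\,ds<\infty\}$ with the following properties.
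\begin{enumerate}
\item $\Gcal$ contains every curve in $\Pcal$ with $\int_\gamma\rho\,ds<\infty$.
\item For each $u\in D_h$ there is a Borel null set $N$ such that $g_u$ controls $u$ on every $\gamma\in\Gcal$ with $\nu_\gamma(N)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling, it suffices to consider those $u\in D_h$ with $g_u\le h$ a.e. Among the corresponding pairs $(u,g_u)$, choose a sequence $(u_j,g_j)$ that is dense with respect to $L^0\times L^0$. By Lemma~\ref{lem:control} and Proposition~\ref{pro:known}\,(a), there is a Borel function $\rho\ge h$ in $X$ such that every $g_j$ controls $u_j$ on every curve in $\Pcal$ with $\int_\gamma\rho\,ds<\infty$. Let $\Gcal$ consist of the $\gamma\in\Ccal$ with $\int_\gamma\rho\,ds<\infty$ on which every $g_j$ controls $u_j$. Then (a) holds.

Given $u$, choose indices $j_n$ and a Borel null set $N$ outside which $u_{j_n}\to u$, $g_{j_n}\to g_u$ and $g_{j_n}\le h$. If $\gamma\in\Gcal$ and $\nu_\gamma(N)=0$, then \eqref{eq:control} passes to the limit by dominated convergence.
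\end{proof}

The last lemma reduces a set of plans to a countable one. Reductions of this kind also underlie the master test plans of \cite{Pas,GN}.

\begin{lem}
\label{lem:countable}
Let $\Pi$ be a set of plans. Let $Y$ be a separable metrizable space of classes of non-negative functions which is continuously included in $L^1(b_\pi\mu)$ for each $\pi\in\Pi$. Then there is a countable set $\Pi_0\subset\Pi$ with the following property. If $g\in Y$ controls $u\in L^0$ on $\pi$-a.e.\ curve for all $\pi\in\Pi_0$, then it does so for all $\pi\in\Pi$.
\end{lem}

\begin{proof}
Let $M_\pi\subset L^0\times Y$ be the set of pairs $(u,g)$ such that $g$ controls $u$ on $\pi$-a.e.\ curve. Suppose that $(u_n,g_n)\in M_\pi$ converges to $(u,g)$. Along a subsequence, $u_n\to u$ a.e.\ and $\sum_n\int|g_n-g|b_\pi\,d\mu<\infty$. For $\pi$-a.e.\ $\gamma$ we then have $u_n\circ\gamma\to u\circ\gamma$ a.e.\ and $g_n\circ\gamma\to g\circ\gamma$ in $L^1$. Hence $M_\pi$ is closed. As $L^0\times Y$ is second countable, $\bigcap_{\pi\in\Pi}M_\pi$ equals a countable subintersection.
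\end{proof}

We come to the main theorem. It needs no assumption on $X$ or $\Pcal$ beyond those under which $g_u$ was constructed in \cite{Mal}.

\begin{thm}
\label{thm:main}
Let $X$ be a quasi-Banach function lattice over $\Pcal$ and let $h\in X_+$. Then there is a plan $\pi$ with $\int hb_\pi\,d\mu<\infty$ that represents every $u\in D_h$. That is, for each such $u$,
\[
  g_u(x)=\|u_\gamma'(t)\|_{L^\infty(\pi_x)}\quad\text{for a.e.\ $x$ with $b_\pi(x)>0$,}
\]
and $g_u=0$ a.e.\ elsewhere. In particular, every $u\in DX$ is represented by a plan, and for $X=L^\infty$ one plan represents all $u\in DX$.
\end{thm}

\begin{proof}
Take $\rho$ and $\Gcal$ from Lemma~\ref{lem:good}. Let $\Pi$ be the set of plans concentrated on $\Gcal$ whose barycenter $b$ satisfies $\int\rho b\,d\mu<\infty$. By dominated convergence, Lemma~\ref{lem:countable} applies to $Y=\{g\in L^0:0\le g\le h\}$. Write $\Pi_0=\{\pi_n\}$ and put $\pi=\sum_n\eps_n\pi_n$, with $\eps_n>0$ so small that $\pi\in\Pi$.

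Let $u\in D_h$, scaled so that $g_u\le h$ a.e. By Lemma~\ref{lem:good}\,(b), $g_u$ controls $u$ on $\pi$-a.e.\ curve. By \eqref{eq:slope}, the slope $g=|D_\pi u|$ is defined, satisfies $g\le g_u$ a.e., and itself controls $u$ on $\pi$-a.e.\ curve. Since $g\in Y$, it controls $u$ on $\pi'$-a.e.\ curve for every $\pi'\in\Pi$.

Thus the Borel set
\[
  A=\{\gamma\in\Gcal:g\text{ does not control $u$ on }\gamma\}
\]
carries no non-zero element of $\Pi$. By Remark~\ref{rem:reweight}, alternative (b) of Theorem~\ref{thm:duality} fails for $A$. So there is a null set $N$ with $\nu_\gamma(N)>0$ for all $\gamma\in A$. By Lemma~\ref{lem:good}\,(a), $\Mod_X$-a.e.\ curve in $\Pcal$ lies in $\Gcal\setminus A$. Lemma~\ref{lem:control} now shows that $g$ is an $X$-weak upper gradient of $u$, whence $g_u\le g$ a.e.
\end{proof}

The plan allows us to trade the lattice $X$ for a change of measure.

\begin{cor}
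\label{cor:measure}
Let $\Pcal$ be complete, $h\in X_+$ and $1\le p<\infty$. There is a finite measure $\mu_p$ equivalent to $\mu$ such that every $u\in D_h$ has an upper gradient in $L^p(\mu_p)$, and $g_u$ is its minimal $L^p(\mu_p)$-weak upper gradient. If $X=L^\infty$ and $h=1$, then $\mu_p$ can be chosen independently of $p$.
\end{cor}

\begin{proof}
Let $\rho$ and $\pi$ be as in the previous proof, and put $r=1+\rho$. Choose a strictly positive $\beta\ge b_\pi$ with $\int r\beta\,d\mu<\infty$, and let $\mu_p=r^{1-p}\beta\mu$ and $V=L^p(\mu_p)$. Then $r\in V$, so $D_h\subset DV$.

Let $u\in D_h$ have the minimal $V$-weak upper gradient $g_u^V$. As $\rho\in V$, Lemma~\ref{lem:good} shows that $g_u$ controls $u$ on $\Mod_V$-a.e.\ curve. Hence $g_u^V\le g_u$ by Lemma~\ref{lem:control}. On the other hand, H\"older's inequality gives
\[
  \int fb_\pi\,d\mu\le\int\frac fr\,r\beta\,d\mu\le\|f\|_V\Bigl(\int r\beta\,d\mu\Bigr)^{1-1/p}\quad\text{for }f\in V_+.
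\]
By Proposition~\ref{pro:known}\,(a), $\pi$ vanishes on families of zero $V$-modulus. Thus $g_u^V$ controls $u$ on $\pi$-a.e.\ curve, and $g_u=|D_\pi u|\le g_u^V$.

If $X=L^\infty$, we may take for $r$ a constant with $r\ge1+\rho$ a.e. The measures $\mu_p$ are then constant multiples of $\beta\mu$.
\end{proof}

\begin{rem}
Di Marino and Speight \cite{DMS} showed that the minimal $p$-weak upper gradient of a Lipschitz function may depend on $p$. By the last assertion of the corollary, in a complete space this dependence can always be removed by passing to an equivalent measure.
\end{rem}

\section{Barycenters in the associate space}
\label{sec:associate}
In this section, $\Pcal$ is complete and $X$ is a Banach function lattice containing $\chi_B$ for every ball $B$. The \emph{associate space} $X'$ has the norm $\|b\|_{X'}=\sup_{\|f\|_X\le1}\int|fb|\,d\mu$. We call $\pi$ an \emph{$X$-plan} if $b_\pi\in X'$. Such a plan vanishes on families of zero $X$-modulus, so $|D_\pi u|$ is defined and at most $g_u$ for every $u\in DX$. We consider two conditions:
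\begin{itemize}
\item[(A)] for every ball $B$, $\|\chi_E\|_X\to0$ as $\mu(E)\to0$ with $E\subset B$;
\item[(B)] $X\subset L^\infty$.
\end{itemize}
Let $X$ be \emph{rearrangement-invariant}, in the sense that $f^*\le g^*$ implies $\|f\|_X\le\|g\|_X$ for the decreasing rearrangements (see \cite{BS}). If (A) fails, then $\|\chi_E\|_X$ is bounded below over all sets of positive measure, and (B) holds. So all such spaces are covered.

Under (A), the next proof adapts the compactness method used for $L^p$ in \cite{EB,ES,AILP}. The approximation in its first step is the Vitali--Carath\'eodory property, cf.\ \cite{Mal2}.

\begin{pro}
\label{pro:test}
Assume \textup{(A)} or \textup{(B)}. Let $u\in DX$, and suppose that $g\in X_+$ controls $u$ on $\pi$-a.e.\ curve for every $X$-plan $\pi$. Then $g_u\le g$ a.e.
\end{pro}

\begin{proof}
Under (B), the inclusion $X\subset L^\infty$ is bounded, so every plan is an $X$-plan. Theorem~\ref{thm:duality}, applied to the curves on which $g$ does not control $u$, shows that they have zero modulus. Lemma~\ref{lem:control} finishes this case. Assume now (A).

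\emph{Step 1.} Every Borel $f\in X_+$ has a lower semicontinuous majorant $\tilde f$ with $\|\tilde f-f\|_X\le\eps$. Indeed, write $f=\sum_kc_k\chi_{E_k}$ with $c_k>0$ and bounded Borel sets $E_k$. By (A), there are open sets $U_k\supset E_k$ with $c_k\|\chi_{U_k\setminus E_k}\|_X\le2^{-k}\eps$. Take $\tilde f=\sum_kc_k\chi_{U_k}$. Fix such a majorant $\tilde g$ of $g$.

\emph{Step 2.} Let $B_n$ be concentric open balls of radius $n$. By Lusin's theorem and (A), there are increasing compact sets $K_n\subset B_n$ such that $u|_{K_n}$ is continuous and $\mu(B_n\setminus K_n)+\|\chi_{B_n\setminus K_n}\|_X\le2^{-n}$. The function $\psi=\sum_n\chi_{B_n\setminus K_n}$ is lower semicontinuous and lies in $X$. Let $\Gamma_n$ be the set of $n$-Lipschitz maps $\gamma:[0,1]\to\Pcal$ with endpoints in $K_n$ such that
\begin{equation}
\label{eq:bad}
  \int_\gamma\psi\,ds\le n\quad\text{and}\quad|u(\gamma(0))-u(\gamma(1))|\ge\int_\gamma\tilde g\,ds+\frac1n.
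\end{equation}
Path integrals of non-negative lower semicontinuous functions are lower semicontinuous under uniform convergence, so $\Gamma_n$ is closed. Each $\gamma\in\Gamma_n$ lies in $B_{2n}$, and $\psi\ge j-2n+1$ on $B_{2n}\setminus K_j$ for $j\ge2n$. Hence $\gamma$ stays within distance $n/(j-2n+1)$ of $K_j$. By the Arzel\`a--Ascoli theorem, $\Gamma_n$ is compact.

\emph{Step 3.} We claim that $\Mod_X(\Gamma_n)=0$. Suppose that $0<m<\Mod_X(\Gamma_n)$. Let $F$ be the convex set of bounded continuous functions $f\ge0$ with bounded support and $\|f\|_X\le1$. Each $f\in F$ has $\min_{\gamma\in\Gamma_n}\int_\gamma f\,ds\le1/m$. The expression $\iint_\gamma f\,ds\,d\pi$ is affine in $f$, and affine and lower semicontinuous in $\pi$ on the compact convex set of probability measures on $\Gamma_n$. By the minimax theorem \cite{Fan}, one such $\pi$ satisfies
\[
  \iint_\gamma f\,ds\,d\pi\le\frac{\|f\|_X}m
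\]
for all $f\in F$ and their multiples. This extends to lower semicontinuous $f\ge0$ by monotone convergence, and to Borel $f\ge0$ by Step~1. Reparametrization by arc length, which is a Borel operation, thus turns $\pi$ into an $X$-plan. Along $\pi$-a.e.\ curve, $u$ is continuous and controlled by $g\le\tilde g$. This contradicts \eqref{eq:bad}.

\emph{Step 4.} Consequently, $\Mod_X$-a.e.\ curve $\gamma$ has no subcurve which, rescaled to $[0,1]$, lies in some $\Gamma_n$. We may also assume that $u\circ\gamma$ is continuous, $\int_\gamma\psi\,ds<\infty$, and $\gamma(t)\in\bigcup_nK_n$ for a.e.\ $t$. For two such times $s<t$, the second inequality in \eqref{eq:bad} must fail on $\gamma|_{[s,t]}$ for all large $n$. By continuity, $\tilde g$ satisfies \eqref{eq:ug} on $\gamma$. Hence $g_u\le\tilde g$ a.e., so $\|(g_u-g)^+\|_X\le\eps$. Let $\eps\to0$.
\end{proof}

\begin{thm}
\label{thm:associate}
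Assume \textup{(A)} or \textup{(B)}, for instance that $X$ is rearrangement-invariant. Then for each $h\in X_+$ there is an $X$-plan that represents every $u\in D_h$. One $X$-plan represents every $u\in DX$ in each of the following cases:
\begin{enumerate}
\item $X$ is separable;
\item $X'$ has absolutely continuous norm;
\item $X$ is an Orlicz space;
\item for some $p\in[1,\infty)$, Lipschitz functions with bounded support are dense in $N^1L^p(\mu')$ for every finite measure $\mu'$ equivalent to $\mu$.
\end{enumerate}
\end{thm}

Condition (d) holds whenever $\Pcal$ has finite Hausdorff dimension, by \cite[Theorems~1.5 and~1.9]{ES}.

\begin{proof}
Let $\Pi$ be the set of all $X$-plans, and let $Y_m\subset X_+$ be countably many spaces to which Lemma~\ref{lem:countable} applies. Add up the resulting countably many plans, with positive weights so small that the sum $\pi$ is an $X$-plan. If $u\in DX$ and $g=|D_\pi u|$ lies in some $Y_m$, then $g$ controls $u$ on $\pi'$-a.e.\ curve for every $\pi'\in\Pi$. By Proposition~\ref{pro:test}, $\pi$ represents $u$. Taking $Y_m=\{g\in L^0:0\le g\le mh\}$ proves the first assertion. In cases (a)--(c), it remains to cover $X_+$ by suitable spaces $Y_m$.

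In case (a), take $X_+$ with the norm topology.

In case (b), take $Y_m=\{g\in X_+:\|g\|_X\le m\}$ with the topology of $L^0$. Suppose that $g_n\to g$ a.e.\ in $Y_m$, and let $0\le b\in X'\cap L^1$. For every measurable $E$,
\[
  \int|g_n-g|b\,d\mu\le\|b\|_{L^1}\sup_{\Pcal\setminus E}|g_n-g|+2m\|b\chi_E\|_{X'}.
\]
Egorov's theorem for the measure $b\mu$ shows that the left-hand side tends to zero.

In case (c), let $\Psi$ be the left-continuous Young function of $X$. Take $Y_m=\{g\ge0:\Psi(g/m)\in L^1\}$, topologized by the map $g\mapsto(g,\Psi(g/m))\in L^0\times L^1$. A convergent sequence in $Y_m$ has an a.e.\ convergent subsequence with $\sup_n\Psi(g_n/m)\in L^1$. Then $\sup_ng_n\in X$, and dominated convergence applies.

In case (d), choose $h_0\in X_+$ that is bounded away from zero on each ball. Then $D_{h_0}$ contains all Lipschitz functions with bounded support. Let $\pi$ be an $X$-plan representing every function in $D_{h_0}$, and let $u\in DX$. By the chain rule along curves, passing to $\arctan u$ divides both $g_u$ and $|D_\pi u|$ by $1+u^2$, so we may assume that $u$ is bounded. Choose $h\ge h_0$ with $u\in D_h$, and let $\mu_p$ be as in Corollary~\ref{cor:measure}. By (d) and that corollary, there are Lipschitz functions $f_n$ with bounded support such that $g_{u-f_n}\to0$ a.e. Finally,
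\[
  g_u\le g_{f_n}+g_{u-f_n}=|D_\pi f_n|+g_{u-f_n}\le|D_\pi u|+2g_{u-f_n},
\]
so $g_u\le|D_\pi u|$ a.e.
\end{proof}

We do not claim that these conditions are necessary, but they cannot be omitted. The first example shows that in Theorem~\ref{thm:main} one can neither require $b_\pi\in X'$ nor replace $D_h$ by $\NX$, even for a variable exponent space on a compact subset of the plane.

\begin{exa}
\label{exa:fans}
Let $K\subset[0,1]\times\{0\}$ be a Cantor set of positive length containing both endpoints. Let its gaps be $(\alpha_i,\beta_i)\times\{0\}$, of length $l_i$. Put $S_i=\{\beta_i\}\times[0,l_i]$, and for $k\ge0$ let $R_{i,k}$ be the segment from $(\alpha_i,0)$ to $(\beta_i,2^{-k}l_i)$. Let $\Pcal\subset\Rbb^2$ be the compact union of $[0,1]\times\{0\}$ and all these segments, with the measure
\[
  \mu=\Hcal^1|_K+\sum_i2^{-i}\Hcal^1|_{S_i}+\sum_{i,k}2^{-k}\Hcal^1|_{R_{i,k}}.
\]
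It is finite, has full support, and vanishes on the gaps. With $S=\bigcup_iS_i$, let
\[
  \|f\|_X=\|f\|_{L^1(S,\mu)}+\|f\|_{L^\infty(\Pcal\setminus S,\mu)}.
\]

\emph{The function $u(x,y)=x$ has $g_u=1$ a.e.\ on $K$.} Clearly $g_u\le1$. Choose a Borel $\rho\in X_+$ such that $g_u$ controls $u$ on all curves with $\int_\gamma\rho\,ds<\infty$. For each $i$, choose $k_i$ so that $\int\rho\,d\Hcal^1\le2^{-i}$ over the part of $S_i$ below $R_{i,k_i}$. Let $\gamma$ be the arc that follows $K$ and bypasses the $i$th gap along $R_{i,k_i}$ and then down $S_i$. It is rectifiable, $\nu_\gamma\ll\mu$, and $\rho$ is essentially bounded off $S$. Hence $\int_\gamma\rho\,ds<\infty$. Since $|(u\circ\gamma)'|=1$ a.e.\ on $\gamma^{-1}(K)$, the claim follows.

\emph{If $|D_\pi v|$ is defined for all $v\in\NX$, then $b_\pi=0$ a.e.\ on $K$.} Say that a curve \emph{crosses} the $i$th gap if its first coordinate takes values on both sides of $[\alpha_i,\beta_i]$. Consider such a curve that has zero length in the gaps, as $\pi$-a.e.\ curve does. Up to reversal, it has a subcurve from $(\alpha_i,0)$ to $(\beta_i,0)$ that otherwise stays in the strip $\alpha_i<x\le\beta_i$. Along it, the ratio $y/(x-\alpha_i)$ is continuous after the starting time, ends at $0$, and is not identically $0$. So it takes all small positive values. Positive values other than the numbers $2^{-k}$ occur only on $S_i$. Hence the curve covers a segment of $S_i$ starting at $(\beta_i,0)$.

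We can therefore choose a segment $T_i\subset S_i$, between two consecutive $R_{i,k}$, so close to $(\beta_i,0)$ that the curves which cross the $i$th gap without covering $T_i$ have $\pi$-measure at most $2^{-i}$. On each $T_i$, let $v$ be the tent function that equals $1$ at the midpoint and $0$ at the endpoints, and let $v=0$ elsewhere. It has the upper gradient $\sum_i2\chi_{T_i}/\Hcal^1(T_i)$, of norm $\sum_i2^{1-i}$, so $v\in\NX$.

A curve with $\nu_\gamma(K)>0$ crosses infinitely many gaps. By the Borel--Cantelli lemma, $\pi$-a.e.\ such curve covers infinitely many $T_i$. This gives infinitely many disjoint time intervals on which $v\circ\gamma$ is continuous and varies between $0$ and $1$. Then $v\circ\gamma$ does not agree a.e.\ with an absolutely continuous function. Hence $\nu_\gamma(K)=0$ for $\pi$-a.e.\ $\gamma$, as claimed.

Consequently, no $X$-plan represents $u$, and no plan at all represents every function in $\NX$.
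\end{exa}

The second example shows that rearrangement invariance alone does not give a single $X$-plan.

\begin{exa}
\label{exa:torus}
\emph{The metric space.} Let $\sigma_1,\sigma_2,\dots$ enumerate the finite binary strings, including the empty string $\emptyset$. For $\sigma=\sigma_k$, put $a_\sigma=2^{-k}$ and $\delta_\sigma=4^{-k^2}$. Let $\Pcal=\prod_\sigma\Rbb/a_\sigma\mathbb Z$, with Haar probability measure $\lambda$. For a real family $y=(y_\sigma)$, define
\[
  \|y\|=\sup_{\mathcal F}\sum_{\sigma\in\mathcal F}|y_\sigma|+2\sum_\sigma|y_\sigma-y_{\sigma0}-y_{\sigma1}|,
\]
where $\mathcal F$ runs over the finite antichains, i.e., sets in which no string extends another. Let $d(x,x')=\inf\{\|y\|:x'=x+y\}$. Since $\sup_\sigma|y_\sigma|\le\|y\|\le5\sum_\sigma|y_\sigma|$, this is a metric inducing the compact product topology.

The coordinates of a curve $\gamma$ lift to $1$-Lipschitz real functions, whose derivatives form a family $\dot\gamma(t)$. We have $\|\dot\gamma(t)\|\le1$ for a.e.\ $t$. Indeed, $\|\cdot\|$ is a supremum of countably many seminorms, each involving finitely many coordinates. Over a short time interval, any nearly optimal $y$ in the definition of $d$ agrees in these coordinates with the increments of the lifts.

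\emph{The measure and the lattice.} Choose an arc $J_\sigma$ of relative length $\delta_\sigma$ in the circle with index $\sigma$. Put $E_\sigma=\{x:x_\sigma\in J_\sigma\}$, $\varphi_\sigma=\chi_{E_\sigma}/\delta_\sigma$, and $A=\Pcal\setminus\bigcup_\sigma E_\sigma$. Let $\mu=\omega\lambda$, where $\omega=1$ on $A$ and $\omega(x)=\inf\{\delta_\sigma:x\in E_\sigma\}$ elsewhere. As $\sum_\sigma\delta_\sigma<1$, we have $\mu(A)>0$ and $\omega>0$ $\lambda$-a.e. Moreover $\mu(E_\sigma)\le\delta_\sigma^2$, so
\[
  \varphi_\sigma^*\le\psi_\sigma:=\delta_\sigma^{-1}\chi_{[0,\delta_\sigma^2)}.
\]
These functions satisfy $\int\psi_\sigma=\delta_\sigma$, $\int\psi_\sigma^2=1$, and $\int\psi_{\sigma_j}\psi_{\sigma_k}\le4^{-j-k}$ for $j\ne k$.

Identify each infinite binary sequence $\eta$ with the set of its initial segments, called a \emph{branch}. Define
\[
  \|f\|_X=\sup_\eta\int_0^1f^*w_\eta\,dr,\quad\text{where }w_\eta=1+\sum_{\sigma\in\eta}\psi_\sigma.
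\]
The weights $w_\eta$ are decreasing and have uniformly bounded integrals, so $X$ is a rearrangement-invariant Banach function space.

\emph{The functions.} Let $v_\sigma$ be a Lipschitz function on the circle with index $\sigma$ such that $v_\sigma'=1-\chi_{J_\sigma}/\delta_\sigma$ and $|v_\sigma|\le a_\sigma$. For a branch $\xi$, let $S(\xi)$ be the antichain of strings that are not in $\xi$ but whose immediate predecessor is. Put
\[
  u_\xi(x)=v_\emptyset(x_\emptyset)-\sum_{\sigma\in S(\xi)}v_\sigma(x_\sigma),\qquad
  h_\xi=2+\varphi_\emptyset+\sum_{\sigma\in S(\xi)}\varphi_\sigma.
\]
Along any curve, the absolute values of the derivatives of the terms of $u_\xi$ sum to at most $h_\xi$. So $h_\xi$ is an upper gradient of $u_\xi$. For each $\eta$, the functional $f\mapsto\int f^*w_\eta$ is countably subadditive, whence
\[
  \int_0^1h_\xi^*w_\eta\,dr\le\int_0^1\Bigl(2+\psi_\emptyset+\sum_{\sigma\in S(\xi)}\psi_\sigma\Bigr)w_\eta\,dr.
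\]
This is bounded uniformly in $\eta$, because $\eta$ contains at most one string of $S(\xi)$. Thus $h_\xi\in X$ and $u_\xi\in\NX$. If $\int_\gamma h_\xi\,ds<\infty$, we may differentiate termwise to obtain
\begin{equation}
\label{eq:deriv}
  (u_\xi\circ\gamma)'=\dot\gamma_\emptyset-\sum_{\sigma\in S(\xi)}\dot\gamma_\sigma\quad\text{a.e.\ on }\gamma^{-1}(A).
\end{equation}

\emph{We have $g_{u_\xi}\ge1$ a.e.\ on $A$.} The indicator $e^\xi$ of the branch $\xi$ has $\|e^\xi\|=1$, and $t\mapsto x+te^\xi$, $0\le t\le1$, is a curve of unit speed. This flow preserves $\lambda$ and the set $F_\xi=\Pcal\setminus\bigcup_{\sigma\notin\xi}E_\sigma\supset A$. Distributing $x$ according to $\lambda|_{F_\xi}$ gives a plan $\pi_\xi$ with barycenter
\[
  \chi_{F_\xi}/\omega\le1+\sum_{\sigma\in\xi}\varphi_\sigma.
\]
By the Hardy--Littlewood inequality, this lies in $X'$. Hence \eqref{eq:deriv} gives $g_{u_\xi}\ge|D_{\pi_\xi}u_\xi|=1$ a.e.\ on $A$.

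\emph{No $X$-plan represents all the functions $u_\xi$.} Let $\|y\|\le1$. Telescoping shows that the limit $y_\xi$ of $y_\sigma$ along the branch $\xi$ exists, and that
\[
  y_\emptyset-\sum_{\sigma\in S(\xi)}y_\sigma=y_\xi+\sum_{\sigma\in\xi}(y_\sigma-y_{\sigma0}-y_{\sigma1}).
\]
The last sum has absolute value at most $1/2$. Finitely many distinct branches eventually pass through an antichain, so $\sum_\xi|y_\xi|\le1$. For an $X$-plan $\pi$, it follows that $\sum_\xi\int|\dot\gamma_\xi(t)|\,d\bar\pi<\infty$. As there are uncountably many branches, one of them has $\dot\gamma_\xi=0$ $\bar\pi$-a.e. For this branch, \eqref{eq:deriv} gives $|D_\pi u_\xi|\le1/2<g_{u_\xi}$ a.e.\ on $A$.
\end{exa}

Condition (d) of Theorem~\ref{thm:associate} must therefore fail in this example, for every $p$. This gives the following conclusion about the classical spaces $N^{1,p}=N^1L^p$.

\begin{cor}
Let $(\Pcal,d)$ be the compact metric space of Example~\ref{exa:torus}. For every $p\in[1,\infty)$ there is a finite measure $\mu'$ of full support such that Lipschitz functions are not dense in $N^{1,p}(\Pcal,d,\mu')$.
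\end{cor}

\end{document}
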